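# The Exact Price of Universal Optimality in Private Histogram Release

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sanitized database is published once and then used by analysts with different prior knowledge and different losses. For a single count, geometric noise serves each analyst as well as a mechanism designed for that analyst alone. Brenner and Nissim proved that no mechanism does this exactly for histograms, and the positive result of Padakandla, Kumar and Szpankowski covers only multinomial priors in the limit of large databases. We determine exactly how much additional privacy budget restores universal optimality for all priors and all sizes. Let $\varepsilon^*=4\operatorname{arccosh}(e^{\varepsilon/2})$. With any budget above $\varepsilon^*$, post-processing the geometric mechanism matches every $\varepsilon$-differentially private mechanism, on every input and for every monotone function of the $\mathbb L_1$ error. The error need only be rescaled by a constant independent of the number of records $n$ and cells $K$. With any budget below $\varepsilon^*$, every mechanism loses a factor exponential in $\min(n,K)$ for some prior. For mutual information the comparison holds with no loss at all, if and only if the budget is at least $\varepsilon^*$. The same threshold governs the release of individual records, where a local mechanism attains it. The upper bound uses the competing mechanism as a prior for decoding, and the lower bound uses a concatenated code.

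**Index Terms.** Differential privacy, universal optimality, fidelity, geometric mechanism, Bhattacharyya coefficient, concatenated codes.

## I. Introduction: Motivation, Contribution and Significance

A curator who sanitizes a database rarely knows who will read it. One analyst may know last year's counts, another that most cells are empty, and a third that the cells obey a system of constraints. Each would like the privacy budget to be spent on what he or she does not yet know. The curator can spend it only once.

Under differential privacy (DP) [1], this conflict disappears for a single count. Ghosh, Roughgarden and Sundararajan [2] proved that the geometric mechanism is *universally optimal*: by post-processing its output, every Bayesian analyst with a monotone loss does as well as with a tailored mechanism. Gupte and Sundararajan [3] proved the same for minimax analysts. Brenner and Nissim [4] then showed that no universally optimal mechanism exists for histograms with three or more cells.

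Padakandla, Kumar and Szpankowski [5] proposed a way around this obstacle. They study the expected $\mathbb L_1$ distortion of a released histogram, and they relax universal optimality by allowing only multinomial priors and letting the number of records tend to infinity. Their formula for the optimal distortion, in terms of an Ehrhart series, does not depend on the prior. This reflects the fact that a multinomial prior becomes flat on the scale of the noise. The analysts who have most to gain from a tailored mechanism, those with sharp side information, fall outside this setting.

We address two questions. Can a single release serve *all* analysts, at every database size, if it is given a somewhat larger privacy budget than the tailored mechanisms? If so, how large must that budget be?

The answer is a sharp threshold. Let the tailored mechanisms have budget $\varepsilon$ and the single release have budget $\varepsilon'$. If
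$$\cosh^2(\varepsilon'/4)>e^{\varepsilon},$$
the geometric mechanism of [5] is universally optimal up to a constant factor that does not depend on the dimension. If the inequality is reversed, no mechanism is universally optimal even up to a subexponential factor. The second statement includes the case $\varepsilon'=\varepsilon$, so it turns the impossibility theorem of [4] into an exponential separation.

The quantity that controls both directions is the Bhattacharyya coefficient of the release. For the upper bound, we treat the diagonal entries $M(y|y)$ of a competing mechanism $M$ as a prior and decode the release with a tempered likelihood. Privacy of $M$ limits how much weight this prior can put on distant histograms. For the lower bound, we show that no private mechanism has a better Bhattacharyya exponent than the geometric one. We then build a code that a tailored mechanism can decode and the given release cannot.

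The closest earlier works are [2]–[5] and that of Fernandes, McIver, Palamidessi and Ding [6], who study exact universal optimality for metric privacy. Optimality among noise-adding mechanisms is treated in [7]–[9], and worst-case accuracy on metric spaces in [10]. These results do not compare one release with tailored mechanisms over all priors at a dimension-free cost, and we know of no earlier result that does.

Several of our tools are borrowed. Decoding with a tempered likelihood is familiar from statistical estimation [11], [12], and bounding mutual information by pairwise affinities goes back at least to Haussler and Opper [13]. Our use of group privacy is the packing argument of Hardt and Talwar [14]. Bounds on the leakage of private mechanisms appear in [15], [16], and De [17] used codes to obtain private mechanisms that leak much information. Our tailored decoder follows the propose-test-release idea of Dwork and Lei [18].

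## II. Preliminaries: Notation, Problem Statement

Appendix A summarizes the notation. Logarithms are natural.

**Problem Formulation:** A database has $n$ records, each taking one of $K$ values. Its histogram lies in
$$\mathcal H=\Big\{h\in\mathbb Z^K:\ h_k\ge0,\ \sum_k h_k=n\Big\}.$$
Two histograms are neighbors if one record is moved, that is, if $|h-h'|_1=2$. The resulting graph is the *privacy-constraint graph*, and its path distance is $d(h,h')=|h-h'|_1/2$. Some results hold for any finite connected graph $\mathcal X$ with path distance $d$.

A mechanism $W:\mathcal X\Rightarrow\mathcal Z$ outputs $z$ on input $x$ with probability $W(z|x)$. We take $\mathcal Z$ countable; for general output spaces, replace probabilities by densities.

**Definition 1.** For $\theta\in(0,1)$, $W$ is *$\theta$-DP* if $W(z|x')\ge\theta\,W(z|x)$ for all neighbors $x,x'$ and all $z$. Its *budget* is $\ln(1/\theta)$.

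Following a shortest path gives
$$\theta^{d(x,x')}W(z|x)\le W(z|x')\le\theta^{-d(x,x')}W(z|x).\tag{1}$$

Throughout, $M$ is a tailored mechanism with parameter $\theta=e^{-\varepsilon}$, and $U$ is the single release with parameter $\tau=e^{-\varepsilon'}$. We discard outputs that $U$ never produces, so all its entries are positive. A *remap* is any mechanism $V:\mathcal Z\Rightarrow\mathcal X$ applied to the output of $U$.

**Definition 2.** $U$ is *$A$-universal at level $\theta$* if for every $\theta$-DP mechanism $M:\mathcal X\Rightarrow\mathcal X$ there is a remap $V$ such that
$$P\big(d(V(U(x)),x)\le At\big)\ \ge\ P\big(d(M(x),x)\le t\big)\qquad\text{for all }x\in\mathcal X,\ t\ge0.\tag{2}$$

**Remark 1.** Inequality (2) is stochastic domination at each input. For every loss $\mathcal F(x,s)$ that is nondecreasing in $s$, it gives
$$\mathbb E\,\mathcal F\big(x,\,d(V(U(x)),x)/A\big)\le\mathbb E\,\mathcal F\big(x,\,d(M(x),x)\big).$$
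Averaging over a prior covers the analysts of [2], and maximizing over a set of inputs covers those of [3]. With $A=1$ and $\tau=\theta$, it implies exact universal optimality.

For a prior $\pi$ on $\mathcal H$ and $X\sim\pi$, define
$$D(U,\pi)=\min_V\mathbb E|V(U(X))-X|_1,\qquad D^*(\theta,\pi)=\min_{M\ \theta\text{-DP}}\mathbb E|M(X)-X|_1.$$
The second quantity is the privacy-fidelity trade-off of [5], now for an arbitrary prior. The *price of universality* is
$$R_{n,K}(\tau,\theta)=\inf\big\{A:\ \text{some $\tau$-DP }U\text{ has }D(U,\pi)\le A\,D^*(\theta,\pi)\text{ for all }\pi\big\}.$$

**Example 1.** Suppose an analyst knows that the input is $x$ or $y$. Consider the mechanism
$$M(x|w)=\frac1{1+\theta^{(d(w,y)-d(w,x))/2}},\qquad M(y|w)=1-M(x|w).\tag{3}$$
It is $\theta$-DP, because the exponent changes by at most $1$ between neighbors. On input $x$ or $y$ it errs with probability less than $\theta^{d(x,y)/2}$. A universal release must compete with (3) for all pairs at once.

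The *geometric mechanism* of [5] has outputs $g\in\mathbb Z^K$ with $\sum_kg_k=n$, and
$$G_\tau(g|h)=\frac{\tau^{|g-h|_1/2}}{\mathcal E(\tau)},\qquad \mathcal E(\tau)=\sum_{v\in\mathbb Z^K:\ \sum_k v_k=0}\tau^{|v|_1/2}.$$
It is $\tau$-DP by the triangle inequality. The normalizer is $1-\tau$ times the Ehrhart series studied in [5].

## III. Main Results: Precise Characterization of the Universality Threshold

**Statement of the Main Result:** Define
$$\zeta(\tau)=\frac{4\sqrt\tau}{(1+\sqrt\tau)^2}=\frac1{\cosh^2(\varepsilon'/4)}.$$

**Theorem 1.** *Let $\theta,\tau\in(0,1)$.*

*(a) If $\zeta(\tau)<\theta$, then for all $n$ and $K$ the mechanism $G_\tau$ is $A$-universal at level $\theta$, with*
$$A=\frac{\varepsilon+\varepsilon'/2}{2\ln\cosh(\varepsilon'/4)-\varepsilon}.\tag{4}$$
*In particular, $R_{n,K}(\tau,\theta)\le A$.*

*(b) If $\zeta(\tau)\le\theta$, then for all $n$ and $K$, every prior, and every $\theta$-DP mechanism $M$ with arbitrary outputs,*
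$$I(X;M(X))\le I(X;G_\tau(X)).$$
*Moreover, $X$ can be guessed exactly from $G_\tau(X)$ with at least the probability achievable from $M(X)$.*

*(c) If $\zeta(\tau)>\theta$, there is $c=c(\tau,\theta)>0$ such that the following holds whenever $\nu=\min(n,K)$ is large enough. For every $\tau$-DP mechanism $U$ there are a prior and a $\theta$-DP mechanism $M:\mathcal H\Rightarrow\mathcal H$ such that*
$$P(M(X)\ne X)\le e^{-c\nu},\qquad P\big(d(V(U(X)),X)\le c\nu\big)\le e^{-c\nu}\quad\text{for every remap }V,$$
*and $I(X;M(X))\ge I(X;U(X))+c\nu$. Furthermore, $R_{n,K}(\tau,\theta)\ge e^{c\nu}$.*

Solving $\zeta(\tau)=\theta$ gives the threshold in closed form.

**Corollary 1.** *Let $\varepsilon^*=4\operatorname{arccosh}(e^{\varepsilon/2})$. The price of universality is bounded in $n$ and $K$ if $\varepsilon'>\varepsilon^*$, and is at least exponential in $\min(n,K)$ if $\varepsilon'<\varepsilon^*$. In the first case, every prior satisfies*
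$$A^{-1}D(G_\tau,\pi)\le D^*(\theta,\pi)\le D(G_\theta,\pi).$$

We have $\varepsilon^*\sim4\sqrt\varepsilon$ as $\varepsilon\to0$, and $\varepsilon^*=2\varepsilon+4\ln2+o(1)$ as $\varepsilon\to\infty$. For $\varepsilon=1$ the threshold is about $4.34$, and $\varepsilon'=8$ gives $A<3.1$.

**Remark 2.** In the terminology of Körner and Marton [19], part (b) says that $G_\tau$ is *more capable* than every $\theta$-DP channel. By (b) and (c), a $\tau$-DP mechanism with this property exists for all $n$ and $K$ if and only if $\varepsilon'\ge\varepsilon^*$.

**Remark 3.** Since $\zeta(\theta)>\theta$, part (c) applies when $\tau=\theta$. It holds for every large fixed $K$ and all $n\ge K$. Thus the restriction on priors in [5] cannot be dropped, even in the limit $n\to\infty$.

The factor (4) is large when $\varepsilon$ is small and $\varepsilon'$ is a constant multiple of $\varepsilon^*$. A second mechanism removes this defect. Encode $h$ by the $nK$ bits $\mathbf 1\{h_k\ge j\}$, $k\in[K]$, $j\in[n]$. Let $F_\tau$ flip each bit independently with probability $\sqrt\tau/(1+\sqrt\tau)$. The encodings of $x$ and $y$ differ in exactly $2d(x,y)$ bits, so $F_\tau$ is $\tau$-DP.

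**Theorem 2.** *Parts (a) and (b) of Theorem 1 also hold for $F_\tau$. Moreover, if $\alpha\in(0,1)$ and*
$$\varepsilon'\tanh(\varepsilon'/4)\ge4\varepsilon/\alpha^2,$$
*then $F_\tau$ is $\frac{1+\alpha}{1-\alpha}$-universal at level $\theta$.*

The hypothesis holds for $\varepsilon'=6\max(\sqrt\varepsilon/\alpha,\ \varepsilon/\alpha^2)$. Hence a budget within a constant factor of $\varepsilon^*$ brings the distortion factor as close to $1$ as desired, uniformly in $\varepsilon$, $n$ and $K$.

The same results hold when the records themselves are released. Let $\mathcal X=[K]^n$, with $d$ the number of records that differ. Encode each record by its indicator vector and flip the bits as above. This is the basic RAPPOR mechanism [20], which each subject can run locally.

**Corollary 2.** *Theorems 1 and 2 hold on $[K]^n$, with distortion $d$ and with RAPPOR in place of $G_\tau$ and $F_\tau$. In Theorem 1(c), one takes $\nu=n$ and requires $K\ge K_0(\tau,\theta)$.*

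Above the threshold, therefore, a trusted curator who knows every correlation among the records gains only a constant factor in Hamming distortion over local randomization.

For an arbitrary privacy-constraint graph, universality reduces to a statement about pairs of inputs. Put
$$B_U(x,y)=\sum_z\sqrt{U(z|x)U(z|y)},\qquad \beta(U)=\min_{x\ne y}\frac{-\ln B_U(x,y)}{d(x,y)}.$$

**Theorem 3.** *Let $U$ be a $\tau$-DP mechanism on a finite connected graph.*

*(a) If $\beta(U)>\varepsilon$, then $U$ is $A$-universal at level $\theta$ with $A=(\varepsilon+\varepsilon'/2)/(\beta(U)-\varepsilon)$.*

*(b) If $U$ is $A$-universal at level $\theta$ for some finite $A$, then $\beta(U)\ge\ln\cosh(\varepsilon/4)$.*

For $\varepsilon\ge1$ we have $\ln\cosh(\varepsilon/4)\ge\varepsilon/33$, so the two conditions agree up to a constant factor.

Finally, the phenomenon is specific to pure DP. Recall that $W$ is $(\varepsilon,\delta)$-DP if $W(S|x)\le e^\varepsilon W(S|x')+\delta$ for all neighbors $x,x'$ and all events $S$.

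**Proposition 1.** *Fix $\delta,\delta'\in(0,1)$ and $\varepsilon'\ge0$. There is $c>0$ such that, for $\nu=\min(n,K)$ large enough, every $(\varepsilon',\delta')$-DP mechanism $U$ on $\mathcal H$ has $D(U,\pi)\ge c\nu$ for some prior $\pi$ on which a $(0,\delta)$-DP mechanism has zero distortion.*

## IV. Analysis and Proofs

Section IV-A shows how a release that separates pairs of inputs can imitate any private mechanism. Section IV-B proves the converse, first for one block of records, then for many blocks, and finally with an outer code. Theorem 3(b) and Proposition 1 are proved in Appendices C and D.

### A. Upper bound

**Lemma 1.** *Suppose $a>0$ and $\beta'\ge\beta>\varepsilon$ satisfy*
$$\sum_zU(z|x)\left(\frac{U(z|y)}{U(z|y')}\right)^{a}\le e^{-\beta d(x,y)+\beta'd(x,y')}\qquad\text{for all }x,y,y'.\tag{5}$$
*Then $U$ is $A$-universal at level $\theta$ with $A=(\beta'+\varepsilon)/(\beta-\varepsilon)$. If instead $\beta=\varepsilon$, inequality (2) still holds at $t=0$.*

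*Proof.* Given $M$, define the remap
$$V(y|z)=\frac{M(y|y)\,U(z|y)^a}{\sum_{w}M(w|w)\,U(z|w)^a}.$$
The denominator is positive, since by (1) $M(w|w)>0$ for every $w$ that $M$ can output.

Fix $x$ and $t$, and let $p=P(d(M(x),x)\le t)$. We may assume $p>0$. Call $y'$ *near* if $d(x,y')\le t$, and call $y$ *far* if $d(x,y)>At$. Since $A\ge1$, no point is both. Put
$$N(z)=\sum_{y'\text{ near}}M(y'|y')U(z|y')^a,\qquad F(z)=\sum_{y\text{ far}}M(y|y)U(z|y)^a.$$
Given $z$, the remap avoids the far points with probability at least $1/(1+F(z)/N(z))$.

By (1), $M(y'|y')\ge e^{-\varepsilon t}M(y'|x)$ for near $y'$. The weights $M(y'|x)/p$ sum to $1$ over the near points, so convexity of $u\mapsto1/u$ gives
$$\frac1{N(z)}\le\frac{e^{\varepsilon t}}{p^2}\sum_{y'\text{ near}}M(y'|x)\,U(z|y')^{-a}.$$
Again by (1),
$$F(z)\le\sum_{y\text{ far}}M(y|x)\,e^{\varepsilon d(x,y)}\,U(z|y)^a.$$
Multiply these bounds, average over $Z\sim U(\cdot|x)$, and apply (5). The far points have $M(\cdot|x)$-probability at most $1-p$, so
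$$\mathbb E\,\frac{F(Z)}{N(Z)}\le\frac{1-p}{p}\;e^{(\beta'+\varepsilon)t-(\beta-\varepsilon)At}=\frac{1-p}p.$$
Jensen's inequality now gives $\mathbb E\,[1/(1+F/N)]\ge p$, which is (2).

When $t=0$, the far points are all $y\ne x$, and the argument needs only $\beta\ge\varepsilon$. ∎

*Proof of Theorem 3(a).* By (1), $U(z|y')\ge e^{-\varepsilon'd(x,y')}U(z|x)$. With $a=1/2$, the left side of (5) is therefore at most $e^{\varepsilon'd(x,y')/2}B_U(x,y)$. So (5) holds with $\beta=\beta(U)$ and $\beta'=\varepsilon'/2$. Taking $y=y'\neq x$ in (5) shows that $\beta'\ge\beta$, and Lemma 1 applies. ∎

The next lemma is proved in Appendix B.

**Lemma 2.** *For all $x,y\in\mathcal H$, we have $B_{G_\tau}(x,y)\le\zeta(\tau)^{d(x,y)}$.*

*Proof of Theorem 1(a) and (b).* Lemma 2 gives $\beta(G_\tau)\ge2\ln\cosh(\varepsilon'/4)$, so (a) follows from Theorem 3(a). The statement on exact guessing is the case $t=0$ of Lemma 1, applied to $M$ followed by its best guess of $X$.

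For mutual information, let $X\sim\pi$, $Y=M(X)$ and $Z=G_\tau(X)$. By Bayes' rule and (1),
$$P(X=x\mid Y)\le\frac{\pi(x)}{\sum_{w}\pi(w)\theta^{d(x,w)}},\qquad\text{hence}\qquad H(X|Y)\ge\mathbb E\ln\frac{\sum_w\pi(w)\theta^{d(X,w)}}{\pi(X)}.\tag{6}$$
On the other hand, $H(X|Z)\le-\mathbb E\ln q(X|Z)$ for every conditional distribution $q$. Choose $q(x|z)\propto\pi(x)\sqrt{G_\tau(z|x)}$, and apply Jensen's inequality conditionally on $X$:
$$H(X|Z)\le\mathbb E\ln\frac{\sum_w\pi(w)\sqrt{G_\tau(Z|w)/G_\tau(Z|X)}}{\pi(X)}\le\mathbb E\ln\frac{\sum_w\pi(w)B_{G_\tau}(X,w)}{\pi(X)}.\tag{7}$$
If $\zeta(\tau)\le\theta$, then Lemma 2, (6) and (7) give $H(X|Z)\le H(X|Y)$. ∎

*Proof of Theorem 2.* Put $s=\varepsilon'/4$ and $a=\alpha/2$, where $\alpha\in(0,1]$. The left side of (5) is a product over the bits of the encoding, with three kinds of factor:

- a bit where only $y$ differs from $x$ contributes $e^{-b}=\cosh((1-\alpha)s)/\cosh s$;
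- a bit where only $y'$ differs from $x$ contributes $e^{b'}=\cosh((1+\alpha)s)/\cosh s$;
- every other bit contributes $1$.

Convexity of $\ln\cosh$ gives $b'\ge b$. So a bit where both differ from $x$ contributes at most $e^{-b+b'}$, and (5) holds with $\beta=2b$ and $\beta'=2b'$.

Taking $\alpha=1$ and $y'=x$ gives $B_{F_\tau}(x,y)=\zeta(\tau)^{d(x,y)}$. This is all that the proof of Theorem 1(a) and (b) used.

Now let $\alpha<1$ and $\Gamma=2s\tanh s$. Since $\tanh(u)/u$ is decreasing,
$$\beta=2\int_{(1-\alpha)s}^{s}\tanh u\,du\ge\Gamma\Big(\alpha-\frac{\alpha^2}2\Big),\qquad \beta'=2\int_{s}^{(1+\alpha)s}\tanh u\,du\le\Gamma\Big(\alpha+\frac{\alpha^2}2\Big).$$
The hypothesis says that $\varepsilon\le\Gamma\alpha^2/2$. Lemma 1 then gives $A\le(\alpha+\alpha^2)/(\alpha-\alpha^2)=(1+\alpha)/(1-\alpha)$. ∎

### B. Lower bound

Assume that $\zeta=\zeta(\tau)>\theta$. Fix $\gamma\in(0,1)$ with $\theta^{1-\gamma}<\zeta$. For a block length $L$, put
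$$\lambda=\theta^{(1-\gamma)L},\qquad \kappa=\frac{\zeta^L}{2(\varepsilon'L+1)}.$$
Fix $L$ so large that $\kappa\ge48\lambda$, and fix an integer $Q\ge5L\tau^{-L}/\kappa$. These constants depend only on $\tau$ and $\theta$.

Call a positive function on a power of $[Q]$ *regular* if changing one coordinate changes its value by a factor in $[\tau,1/\tau]$. Sums, positive multiples and maxima of regular functions are regular. We write $\bar f$ for the uniform average of $f$.

**One block.** A *random pair* is a pair $(a^0,a^1)$ chosen uniformly among all pairs of strings in $[Q]^L$ that differ in every coordinate. Each of the two strings is uniformly distributed.

**Lemma 3.** *For every regular $f$ on $[Q]^L$, a random pair satisfies $\mathbb E\min\{f(a^0),f(a^1)\}\ge\kappa\bar f$.*

*Proof.* Suppose a positive random variable $g$ lies in $[u,v]$ with $u/v=\sqrt\tau$. Averaging $(g-u)(v-g)\ge0$ gives
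$$(u+v)\,\mathbb Eg\ge\mathbb Eg^2+uv\ge2\sqrt{uv\,\mathbb Eg^2}.$$
Hence $\mathbb Eg\ge\sqrt{\zeta\,\mathbb Eg^2}$, which is the Kantorovich inequality. Apply it to $g=\sqrt f$, one coordinate at a time. Averaging $f$ over a coordinate preserves regularity, so for uniform $a\in[Q]^L$,
$$\big(\mathbb E\sqrt{f(a)}\big)^2\ge\zeta^L\bar f.\tag{8}$$

The values of $\ln f$ lie in an interval of length $\varepsilon'L$. Partition $[Q]^L$ into $J\le\varepsilon'L+1$ classes $S_i$, on each of which $\ln f$ varies by at most $1$. If $a$ and $b$ lie in the same class, then $\min\{f(a),f(b)\}\ge e^{-1/2}\sqrt{f(a)f(b)}$. For independent uniform $a$ and $b$, the Cauchy–Schwarz inequality and (8) give
$$\mathbb E\min\{f(a),f(b)\}\ge e^{-1/2}\sum_i\big(\mathbb E[\sqrt{f(a)}\,\mathbf 1_{S_i}(a)]\big)^2\ge\frac{e^{-1/2}\zeta^L}{J}\,\bar f\ge1.2\,\kappa\bar f.$$

The strings $a$ and $b$ agree in some coordinate with probability at most $L/Q$, and $f\le\tau^{-L}\bar f$. That event therefore contributes at most $0.2\,\kappa\bar f$ to the expectation. Conditioning on its complement proves the lemma. ∎

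**Many blocks.** Take $m$ independent random pairs $(a_j^0,a_j^1)$. For $y\in\{0,1\}^m$, let $x(y)=(a_1^{y_1},\dots,a_m^{y_m})\in[Q]^{mL}$. Write $|y|$ for the Hamming weight, and define
$$\Psi(f)=\max_{u\in\{0,1\}^m}\ \sum_{y\in\{0,1\}^m}2^{-|u\oplus y|}f(x(y)).$$

**Lemma 4.** *For every regular $f$ on $[Q]^{mL}$, we have $\mathbb E\,\Psi(f)\le2^me^{-\kappa m/4}\bar f$.*

*Proof.* Let $T_j$ eliminate block $j$ by
$$T_jf=\max\{f^0,f^1\}+\tfrac12\min\{f^0,f^1\}=f^0+f^1-\tfrac12\min\{f^0,f^1\},$$
where $f^i$ is $f$ with block $j$ set to $a_j^i$. Equivalently, $T_jf=\max\{f^0+\frac12f^1,\ \frac12f^0+f^1\}$, so $T_j$ preserves regularity in the other blocks. Moving a maximum inside a sum can only increase the value. Hence $\Psi(f)\le T_1\cdots T_mf$.

Apply Lemma 3 for each setting of the remaining blocks. In expectation over the $j$-th pair, $T_j$ multiplies the uniform average by at most $2-\kappa/2\le2e^{-\kappa/4}$. The pairs are independent, so these factors multiply. ∎

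**The prior.** Let
$$m=\left\lfloor\min\Big\{\frac nL,\ \frac{K-1}{LQ}\Big\}\right\rfloor.$$
For large $\nu$ we have $\nu/(2LQ)\le m\le\nu$. Give each of $mL$ records its own group of $Q$ cells, and put all other records in one further cell. This identifies $[Q]^{mL}$ with a subset of $\mathcal H$, on which $d$ is the Hamming distance.

Let $U$ be any $\tau$-DP mechanism. Each $f_z=U(z|\cdot)$ is regular on this subset, and $\sum_z\bar f_z=1$. By Lemma 4, we can fix the pairs so that
$$\sum_z\Psi(f_z)\le2^me^{-\kappa m/4}.\tag{9}$$
The strings in each pair differ everywhere, so $d(x(u),x(y))=L|u\oplus y|$.

Next impose $r=\lceil3\lambda m\rceil$ independent, uniformly random parity checks on $\{0,1\}^m$. A nonzero word satisfies them all with probability $2^{-r}$, and $2^{-r}(1+\lambda)^m\le e^{-\lambda m}$. So there is a linear code $\mathcal C$ with
$$|\mathcal C|\ge2^{m-r},\qquad\sum_{y\in\mathcal C\setminus\{0\}}\lambda^{|y|}\le e^{-\lambda m}.\tag{10}$$
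Our prior is the law of $X=x(Y)$, with $Y$ uniform on $\mathcal C$.

**The release cannot be decoded.** Let $\hat X$ be any remap of $U(X)$. Choose $u\in\{0,1\}^m$ so that $x(u)$ is nearest to $\hat X$. The triangle inequality gives $L|u\oplus Y|\le2d(\hat X,X)$. By (9), (10) and $\kappa\ge48\lambda$,
$$\mathbb E\,2^{-|u\oplus Y|}\le\frac1{|\mathcal C|}\sum_z\Psi(f_z)\le2^re^{-\kappa m/4}\le2e^{-3\kappa m/16}.$$
Markov's inequality yields
$$P\big(d(\hat X,X)\le\kappa mL/32\big)\le2e^{-\kappa m/8}.\tag{11}$$

**A tailored mechanism decodes it.** This mechanism must be private on all of $\mathcal H$, including histograms far from the support of the prior. Define $\xi>0$ by $\xi^2=2e^{-\gamma\lambda m/2}$.

**Lemma 5.** *Let $w\in\mathcal H$, and let $y^*\in\mathcal C$ minimize $d(w,x(y))$. Then*
$$\sum_{y\in\mathcal C\setminus\{y^*\}}\theta^{d(w,x(y))}\le\xi^2.$$

*Proof.* Splitting the $\mathbb L_1$ distance over the cells of each block gives
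$$d(w,x(y))=d_0+\sum_jd_j(y_j),$$
where all terms are nonnegative and $d_j(0)+d_j(1)\ge L$. The numbers $g_j(i)=\theta^{(1-\gamma)d_j(i)}$ are at most $1$ and satisfy $g_j(0)g_j(1)\le\lambda$. Increase them, keeping each at most $1$, until their product equals $\lambda$. Both then lie in $[\lambda,1]$, so
$$g_j(0)+g_j(1)\le1+\lambda,\qquad|g_j(0)-g_j(1)|\le1-\lambda.$$
Two applications of the Poisson summation formula for $\mathcal C$ give
$$\begin{aligned}\sum_{y\in\mathcal C}\theta^{(1-\gamma)d(w,x(y))}&\le\sum_{y\in\mathcal C}\prod_jg_j(y_j)=\frac1{|\mathcal C^\perp|}\sum_{s\in\mathcal C^\perp}\prod_j\big(g_j(0)+(-1)^{s_j}g_j(1)\big)\\&\le\frac1{|\mathcal C^\perp|}\sum_{s\in\mathcal C^\perp}\prod_j\big(1+(-1)^{s_j}\lambda\big)=\sum_{y\in\mathcal C}\lambda^{|y|}\le2.\end{aligned}\tag{12}$$

Let $\Delta=d(w,x(y^*))$. If $\varepsilon\Delta\ge\lambda m/2$, then (12) bounds the sum in the lemma by $2\theta^{\gamma\Delta}\le\xi^2$.

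Otherwise use $d(w,x(y))\ge L|y\oplus y^*|-\Delta$. Since $\theta^L\le\lambda$, (10) bounds the sum by $\theta^{-\Delta}e^{-\lambda m}\le e^{-\lambda m/2}\le\xi^2$. ∎

Put $\eta=\xi/(\theta(1-\theta))$, which is less than $1$ for large $m$, and $\phi(t)=\theta^t/(\theta^t+\xi)$. When $t$ changes by at most $1$, both $\phi(t)$ and $1-\phi(t)$ change by a factor in $[\theta,1/\theta]$. Define
$$M(x(y)|w)=(1-\eta)\,\phi\big(d(w,x(y))\big)\quad(y\in\mathcal C),\qquad M(\bot|w)=1-\sum_{y\in\mathcal C}M(x(y)|w).$$
The outputs $x(y)$ satisfy the privacy constraint, so it remains to check $\bot$.

Let $w$ and $w'$ be neighbors, and let $y^*$ be chosen for $w$ as in Lemma 5. For $v\in\{w,w'\}$,
$$M(\bot|v)=\eta+(1-\eta)\big[1-\phi(d(v,x(y^*)))\big]-E(v),\qquad E(v)=\sum_{y\ne y^*}M(x(y)|v).$$
Since $\phi(t)\le\theta^t/\xi$, Lemma 5 gives $0\le E(v)\le\xi/\theta=(1-\theta)\eta$. Thus $M(\bot|w)>0$, and
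$$M(\bot|w')\ge\theta\eta+\theta(1-\eta)\big[1-\phi(d(w,x(y^*)))\big]\ge\theta\,M(\bot|w).$$
So $M$ is a $\theta$-DP mechanism. It remains so when we replace the output $\bot$ by $x(0)$. On the support of the prior,
$$P(M(X)\ne X)\le1-\frac{1-\eta}{1+\xi}\le\eta+\xi.\tag{13}$$

*Proof of Theorem 1(c).* Both $\xi$ and $\eta$ are exponentially small in $m$, and $m$ is proportional to $\nu$. So (11) and (13) give the two probability bounds.

Every output of $M$ is within distance $mL$ of $X$, so $\mathbb E\,d(M(X),X)\le mL(\eta+\xi)$. By (11), every remap of $U$ has $\mathbb E\,d(\hat X,X)\ge\kappa mL/64$ for large $m$. Hence
$$R_{n,K}(\tau,\theta)\ge\frac{\kappa}{64(\eta+\xi)},$$
which is exponential in $\nu$.

Conditional entropy is at least minus the logarithm of the best guessing probability. Therefore (11) gives $H(X|U(X))\ge\kappa m/8-\ln2$. Fano's inequality and (13) give $H(X|M(X))\le\ln2+(\eta+\xi)m\ln2$. Subtracting proves the claim on mutual information. ∎

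*Proof of Corollary 2.* The indicator encodings of $x,y\in[K]^n$ differ in exactly $2d(x,y)$ bits, so the proof of Theorem 2 applies unchanged. For the lower bound, take $K\ge Q$ and $m=\lfloor n/L\rfloor$. Embed $[Q]^{mL}$ in the first $mL$ records and fix the others. Hamming distance splits over blocks as Lemma 5 requires, and the rest of the proof is identical. ∎

**Remark 4.** Priors on two points do not locate the threshold. By Example 1 and Lemma 3, they compare error probabilities of order $\theta^{L/2}$ and $\zeta^L$, and so force only $\zeta\le\sqrt\theta$. The outer code closes this gap. A tailored mechanism needs redundancy of roughly $\theta^L$ per block to decode, whereas the single release leaves uncertainty of roughly $\zeta^L$ per block.

## V. Concluding Remarks

Universal optimality for histograms has an exact price in privacy. When $\varepsilon$ is large, the budget must roughly double. When $\varepsilon$ is small, it must rise to about $4\sqrt\varepsilon$. Above this threshold, side information can be left entirely to post-processing, at a constant cost in distortion. Below it, some analyst could have recovered the histogram exactly but is left with an error proportional to the dimension.

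Some technical questions remain. We have not determined the best factor $A$, nor whether $R_{n,K}$ is bounded when $\varepsilon'=\varepsilon^*$. Our remaps need not be computationally efficient. Our distortion bounds concern losses that are monotone in the $\mathbb L_1$ error, and they say nothing about an analyst who cares about a single cell.

More broadly, Theorem 3 turns the existence of a universal release for a query into a geometric problem: embed its privacy-constraint graph in a space of distributions so that neighbors have bounded likelihood ratios and the Bhattacharyya coefficient decays exponentially with distance. It would be valuable to know which other queries admit such an embedding with a dimension-free budget.

## Appendix A: Summary of Notation

| Symbol | Meaning |
|---|---|
| $n,\ K,\ \nu$ | Number of records, number of cells, and their minimum |
| $\mathcal H,\ d$ | Histograms and their graph distance $\lvert h-h'\rvert_1/2$ |
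| $M,\ \theta=e^{-\varepsilon}$ | Tailored mechanism and its privacy parameter |
| $U,\ \tau=e^{-\varepsilon'}$ | Single release and its privacy parameter |
| $V$ | Remap applied by an analyst |
| $G_\tau,\ F_\tau$ | Geometric and bit-flipping mechanisms |
| $B_U,\ \beta(U)$ | Bhattacharyya coefficient and its exponent |
| $\zeta(\tau)$ | $4\sqrt\tau/(1+\sqrt\tau)^2$ |

## Appendix B: Proof of Lemma 2

Put $\rho=\sqrt\tau$ and $\sigma=(1-\rho)/(1+\rho)$. For an integer $j\ge1$, let $w_0=w_j=1/(1+\rho)$, and let $w_i=\sigma$ for $0<i<j$. Summing geometric series, separately for $g\le0$, for $0<g<j$ and for $g\ge j$, verifies that for every integer $g$,
$$\rho^{(|g|+|g-j|)/2}=\rho^{j/2}\sum_{i=0}^jw_i\,\rho^{|g-i|}.$$
These are the weights of the truncated geometric mechanism of [2]. The total coefficient on the right is
$$\rho^{j/2}(1+j\sigma)\le\big(\sqrt\rho\,(1+\sigma)\big)^j=\zeta(\tau)^{j/2}.$$

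Apply the identity in every coordinate with $x_k\ne y_k$, taking $j=|x_k-y_k|$. We obtain
$$\sqrt{G_\tau(g|x)\,G_\tau(g|y)}=\frac1{\mathcal E(\tau)}\sum_{v\in\mathbb Z^K}c_v\,\rho^{|g-v|_1},\qquad c_v\ge0,\quad\sum_vc_v\le\zeta(\tau)^{d(x,y)}.$$

Let $\Phi(i)$ be the sum of $\rho^{|u|_1}$ over all $u\in\mathbb Z^K$ whose coordinates sum to $i$. The Fourier series of $\Phi$ is
$$\left(\frac{1-\rho^2}{1-2\rho\cos\omega+\rho^2}\right)^K\ge0,$$
so $\Phi(i)\le\Phi(0)=\mathcal E(\tau)$. Summing $\rho^{|g-v|_1}$ over the outputs $g$ gives $\Phi(n-\sum_kv_k)$, which is therefore at most $\mathcal E(\tau)$. This proves the lemma. ∎

## Appendix C: Proof of Theorem 3(b)

Fix $x\ne y$, and put $\Delta=d(x,y)$. Apply (2) with $t=0$ to the mechanism (3). Some remap of $U$ then identifies each of $x$ and $y$ with probability at least $1/(1+\theta^{\Delta/2})$. The total variation distance $\mathrm{TV}$ between $U(\cdot|x)$ and $U(\cdot|y)$ thus satisfies
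$$\mathrm{TV}\ge\frac{1-\theta^{\Delta/2}}{1+\theta^{\Delta/2}}=\tanh(\varepsilon\Delta/4).$$
The standard inequality $B_U(x,y)^2\le1-\mathrm{TV}^2$ gives
$$B_U(x,y)\le\frac1{\cosh(\varepsilon\Delta/4)}\le\frac1{\cosh^{\Delta}(\varepsilon/4)}.\qquad∎$$

## Appendix D: Proof of Proposition 1

Embed $\{0,1\}^m$ in $\mathcal H$ as in Section IV-B, with two cells per record and $m=\min(n,\lfloor(K-1)/2\rfloor)$. Let $\Delta=\lceil2/\delta\rceil+1$. Color the cube greedily with at most $(m+1)^\Delta$ colors, so that distinct points within distance $\Delta$ get different colors.

For a given color class, consider the mechanism that outputs each member $y$ with probability $\max\{0,1-\delta\,d(w,y)\}$, and otherwise outputs a fixed member. For neighbors $w,w'$, at most one member is within distance $1/\delta$ of either. So this mechanism is well defined and $(0,\delta)$-DP. It has zero distortion on the class.

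Now let $X$ be uniform on the cube, let $C$ be its color, and let $Z=U(X)$. By privacy, every guess of $X_i$ from $Z$ and the other bits errs with probability at least $p=(1-\delta')/(1+e^{\varepsilon'})$. The binary entropy satisfies $h(u)\ge2u\ln2$ on $[0,1/2]$. Hence, for large $m$,
$$H(X|Z,C)\ge\sum_iH(X_i|Z,X_{-i})-H(C)\ge2pm\ln2-\Delta\ln(m+1)\ge pm.$$
A cube-valued estimate of $X$ from $(Z,C)$ with expected Hamming error $um$ forces $H(X|Z,C)\le m\,h(u)$. So $u\ge h^{-1}(p)>0$.

Rounding a histogram to the nearest point of the cube at most doubles its error. Averaging over $C$, we find a color class whose uniform prior has $D(U,\pi)\ge h^{-1}(p)\,m$. ∎
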